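\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=1.3in,bottom=1.5in,left=1.3in,right=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Theorem \ref{main thm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\boldhead}[1]{\par\bigskip\noindent{\large\bfseries #1}\par\nobreak\smallskip\noindent\ignorespaces}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Diff}{Diff}

\title{Diffeomorphism groups of odd dimensional spheres\\ do not act on balls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

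\begin{abstract}
We give a short proof of Mann's theorem that every homomorphism from $\Diff_0^\infty(S^{2k-1})$ to the group of $C^1$ diffeomorphisms of a ball $B^m$ is trivial. The proof counts the eigenvalues of a single finite order element at a single fixed point, and involves no induction and no division into cases.

The same argument gives, for each $k$ and $m$, a finitely generated subgroup of $\Diff_0^\infty(S^{2k-1})$ with no faithful $C^1$ action on $B^m$.
\end{abstract}

\section{Introduction}

For a compact manifold $M$, write $\Diff^r(M)$ for its group of $C^r$ diffeomorphisms and $\Diff_0^r(M)$ for the subgroup of those isotopic to the identity. Coning makes $\Diff_0^\infty(S^n)$ act on the closed ball $B^{n+1}$ by homeomorphisms, but these are usually not differentiable at the center. Ghys \cite{Gh} proved that no other construction does better: the action on $S^n$ is not the boundary of any $C^1$ action on $B^{n+1}$. For $n=1$, Herman \cite{Herman} ruled out all nontrivial $C^1$ actions on the disc, whatever their behavior on the boundary. Mann extended this to all odd dimensional spheres and all balls.

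\begin{theorem}[Mann, {\cite[Theorem 1.2]{Mann}}] \label{main thm}
For all $k, m \geq 1$, every group homomorphism $\Diff_0^\infty(S^{2k-1}) \to \Diff_0^1(B^m)$ is trivial.
\end{theorem}

The homomorphism is not assumed to be continuous, and the target has regularity only $C^1$. This puts the theorem outside the scope of the later general results of Hurtado \cite{Hurtado}, which need a $C^\infty$ target, and of Chen and Mann \cite{CM}, which assume continuity for $C^1$ actions of diffeomorphism groups. The proof in \cite{Mann} is the only one we know of, and our purpose is to give a simpler one.

\boldhead{Summary of results}
The paper has two parts.

\begin{list}{}{\setlength\leftmargin{0in}\setlength\itemsep{.08in}}
\item \textbf{Finite order diffeomorphisms.}
A matrix $T$ of finite order is a polynomial in $T^2$ as soon as its distinct eigenvalues have distinct squares, and this can be arranged by squaring $T$ a few times. In Section \ref{finite sec} we deduce that a finite order diffeomorphism of $B^m$ has a power $b$ for which commuting with $b^2$ forces commuting with $b$ \emph{to first order} along a component of the fixed set.

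\item \textbf{Homomorphisms from sphere groups.}
In Section \ref{proof sec} we take $b$ to be the image of a rotation $s$ of the sphere. The commutators of $s$ with diffeomorphisms commuting with $s^2$ generate a group containing an odd power of $s$. This power then acts trivially to first order, hence trivially, and Theorem \ref{main thm} follows. We also obtain a finitely generated version, Corollary \ref{fg cor}.
\end{list}

\boldhead{Relation to earlier proofs}
We use the same three classical facts as \cite{Mann}: Brouwer's fixed point theorem, the local linearity of finite order maps, and Thurston's simplicity theorem. The idea of lifting the diffeomorphism group of a finite quotient of the sphere and differentiating at a fixed point of the deck group comes from \cite{Gh, Herman, Mann}. The centralizers of an element and of its square were compared by Matsumoto \cite{Matsumoto} in a different setting, that of actions on one-manifolds.

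Mann's proof classifies the normal subgroups of the group of lifts, and then distinguishes cases according to its action on the fixed set of the deck group. If that action is trivial, a block decomposition and a determinant exclude the resulting linear representation. If not, the argument starts again with a new quotient, by induction on the dimension of the fixed set. Here Lemma \ref{root lem} takes the place of the classification, the case distinction, the determinant argument and the induction. Only one quotient of the sphere appears, and we never have to find a global fixed point for the group of lifts.

\section{Finite order diffeomorphisms} \label{finite sec}

We write $\fix(g)$ for the fixed set of $g$, and $[h,g] = h^{-1}g^{-1}hg$. Since $B^m \subset \R^m$, derivatives are $m \times m$ matrices. Say that $g$ is \emph{tangent to the identity} at $x$ if $g(x) = x$ and $Dg_x = I$.

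The first lemma is standard and goes back to Bochner \cite{Bochner}. We recall the proof to show that low regularity and boundary points cause no trouble.

\begin{lemma} \label{linear lem}
Let $g \in \Diff^1(B^m)$ have finite order. Then $g$ is linear in some $C^1$ chart centered at any given fixed point. Consequently,
\begin{enumerate}[i)]
\item $\fix(g)$ has finitely many connected components, and
\item if $g$ is tangent to the identity at some point, then $g$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ have order $n$ and fix $x$. Take a chart $\psi$ centered at $x$, with $g$-invariant domain and with values in $E$, where $E$ is a closed half-space if $x \in \del B^m$ and is $\R^m$ otherwise. The derivative $A$ of $g$ at $x$, read in this chart, preserves $E$. So
$$\Psi = \frac1n \sum_{j=0}^{n-1} A^{-j} \circ \psi \circ g^j$$
takes values in $E$ and sends boundary points to $\del E$. It satisfies $D\Psi_x = D\psi_x$ and $\Psi \circ g = A \circ \Psi$, so near $x$ it is the required chart.

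It follows that the compact set $\fix(g)$ is locally connected, which gives i). It also follows that the closed set of points where $g$ is tangent to the identity is open, which gives ii).
\end{proof}

The second lemma is the new step.

\begin{lemma} \label{root lem}
Let $g \in \Diff^1(B^m)$ have finite order. There are a power $b = g^{2^i}$, with $0 \leq i \leq m$, and a (nonempty) component $F$ of $\fix(b^2)$ with the following property. If $h \in \Diff^1(B^m)$ commutes with $b^2$ and preserves $F$, then $[h,b]$ is tangent to the identity at every point of $F$.
\end{lemma}

\begin{proof}
By Brouwer's theorem, $g$ fixes a point $x$. Let $\Lambda_i \subset \C$ consist of $1$ and the eigenvalues of $(Dg_x)^{2^i}$. Squaring maps $\Lambda_i$ onto $\Lambda_{i+1}$, and $1 \leq |\Lambda_i| \leq m+1$. Hence squaring is injective on $\Lambda_i$ for some $i \leq m$. Put $b = g^{2^i}$ and $a = b^2$, and choose a complex polynomial $P$ with $P(\lambda^2) = \lambda$ for all $\lambda \in \Lambda_i$. Then $P(1) = 1$. Since $Db_x$ has finite order it is diagonalizable over $\C$, so the conditions
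\begin{equation} \label{poly eq}
b(y) = y, \qquad Db_y = P(Da_y)
\end{equation}
hold at $y = x$.

The set of points satisfying (\ref{poly eq}) is a closed subset of $\fix(a)$. It is also open in $\fix(a)$. Indeed, the conditions do not depend on coordinates, and in a chart centered at a point of this set $b$ is a linear map $T$ with $T = P(T^2)$. If $T^2 v = v$, then $Tv = P(1)v = v$, and the derivative of $b$ at $v$ is again $T$. Thus (\ref{poly eq}) holds on the whole component $F$ of $\fix(a)$ containing $x$.

Now let $h$ commute with $a$ and preserve $F$. For $y \in F$ we have $hb(y) = h(y) = bh(y)$. The chain rule gives $Dh_y \, Da_y = Da_{h(y)} \, Dh_y$, and so
$$D(hb)_y = Dh_y \, P(Da_y) = P(Da_{h(y)}) \, Dh_y = D(bh)_y.$$
Therefore $[h,b] = (bh)^{-1}(hb)$ is tangent to the identity at $y$.
\end{proof}

\section{Homomorphisms from sphere groups} \label{proof sec}

We quote one deep result; a full proof can be found in \cite{Banyaga}.

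\begin{theorem}[Thurston, \cite{Thurston}] \label{simple thm}
If $M$ is a closed, connected, smooth manifold of positive dimension, then $\Diff_0^\infty(M)$ is a simple group.
\end{theorem}

Being infinite and simple, such a group has trivial center and acts trivially on every finite set. We can now prove the theorem from the introduction.

\begin{mainthm}
For all $k, m \geq 1$, every group homomorphism $\phi: \Diff_0^\infty(S^{2k-1}) \to \Diff_0^1(B^m)$ is trivial.
\end{mainthm}

\begin{proof}
The group $G = \Diff_0^\infty(S^{2k-1})$ is simple, so it is enough to find one nontrivial element of $\ker \phi$. The unit complex numbers act freely on $S^{2k-1} \subset \C^k$ by scalar multiplication. Let $r \in G$ be such a rotation, of order $2^{m+1}$. Lemma \ref{root lem}, applied to $\phi(r)$, gives a rotation $s = r^{2^i}$ and a component $F$ of $\fix(\phi(s^2))$. Since $i \leq m$, the order of $s$ is even.

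The quotient $L = S^{2k-1}/\langle s^2 \rangle$ is a closed connected manifold, so $H = \Diff_0^\infty(L)$ is simple. The circle action descends to $L$, and $s \notin \langle s^2 \rangle$, so $s$ induces a nontrivial element $\bar s \in H$. Let $H'$ be the group of all lifts of elements of $H$ to the sphere. Lifting isotopies shows that $H'$ lies in $G$ and commutes with $s^2$. Hence $H = H'/\langle s^2 \rangle$ acts on $\fix(\phi(s^2))$. It must act trivially on the finite set of components, so $\phi(H')$ preserves $F$.

It follows that
$$K = \{ h \in H' \mid \phi(h) \text{ is tangent to the identity at every point of } F \}$$
is a normal subgroup of $H'$. By Lemma \ref{root lem}, it contains $[h,s]$ for every $h \in H'$. As $\bar s$ is not central in $H$, the image of $K$ in $H$ is a nontrivial normal subgroup, hence all of $H$. In particular $K$ contains a lift of $\bar s$, that is, an odd power of $s$. This element is nontrivial and has finite order, and by Lemma \ref{linear lem} ii) it lies in $\ker \phi$.
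\end{proof}

\begin{remark}
Some input like Theorem \ref{simple thm} is unavoidable. Every nontrivial abelian group maps nontrivially to $\SO(2) \subset \Diff_0^1(B^2)$, so Theorem \ref{main thm} itself implies that $\Diff_0^\infty(S^{2k-1})$ is perfect. Perfectness is the hard part of Thurston's theorem.
\end{remark}

\boldhead{Finitely generated subgroups}
Mann observed that Ghys' argument yields finitely generated subgroups of $\Diff_0^\infty(S^{2k-1})$ whose action does not extend to $B^{2k}$ \cite[Corollary 3.2]{Mann}. Because the rotation $r$ above depends only on $k$ and $m$, our proof gives a version of this for any ball and with no boundary condition. For this corollary only, we use Smith's theorem that the fixed set of a finite $2$-group acting on a closed ball has the mod $2$ \v{C}ech cohomology of a point, and so is connected \cite[Chapter III]{Bredon}.

\begin{corollary} \label{fg cor}
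For all $k, m \geq 1$, there is a finitely generated group $\Gamma \subset \Diff_0^\infty(S^{2k-1})$ containing the antipodal map, such that every homomorphism $\phi: \Gamma \to \Diff^1(B^m)$ sends the antipodal map to the identity.
\end{corollary}

\begin{proof}
For each $s \in \{r, r^2, r^4, \ldots, r^{2^m}\}$, form $H$ and $H'$ as above. By simplicity, $\bar s$ is a product of conjugates of a nontrivial commutator $[\bar h, \bar s]$ and its inverse. Lifting, we get
$$s^{l} = \prod_{j} u_j \, [h,s]^{\pm 1} u_j^{-1}$$
with $l$ odd and with finitely many $h, u_j \in H'$. Let $\Gamma$ be generated by $r$ and these elements, for all $m+1$ choices of $s$.

Given $\phi$, apply Lemma \ref{root lem} to $\phi(r)$ to obtain $s$ and $F$. By Smith's theorem $F$ is all of $\fix(\phi(s^2))$, so it is preserved by the corresponding $\phi(h)$ and $\phi(u_j)$. Then $\phi(s^l)$ is tangent to the identity along $F$, and hence trivial. The antipodal map is a power of $s^l$.
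\end{proof}

\begin{remark}
The proof of Theorem \ref{main thm} applies with the sphere replaced by any closed connected manifold with a free smooth circle action. The ball may be replaced by any compact connected manifold of nonzero Euler characteristic, using the Lefschetz theorem in place of Brouwer's. Even dimensional spheres have no free circle action, and the following problem from \cite{Mann} is not settled here.
\end{remark}

\begin{problem}[Mann]
Decide whether $\Diff_0^\infty(S^{2k})$ can act nontrivially on some ball by $C^1$ diffeomorphisms.
\end{problem}

\end{document}
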